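\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\mfA}{{\mathfrak A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Finite dimensional dynamics of a nonlinear thermoelastic plate
coupled with an undamped acoustic chamber}
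\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a thermoelastic Berger plate which forms part of the boundary of a
chamber of arbitrary shape, filled with a linear acoustic medium. Heat
conduction in the plate is the only dissipation. We show that this system has
no global attractor in the energy norm. Nevertheless, every finite energy
solution converges in that norm to the set of equilibria, and the bounded full
trajectories form a compact, smooth set which attracts compact sets strongly
and bounded sets weakly. Our main theorem states that, for an open and dense set
of loads, this attractor has finite fractal dimension. The bound does not depend
on the rotational inertia, on the strength of the coupling, or on a linear
acoustic damping that may be added. The usual stabilizability estimate is false
here. We replace it by an observability estimate valid on arbitrarily long time
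intervals, and by an algebraic relaxation property of the attractor which comes
from reciprocity. No decay rate for the linear system is used.
\end{abstract}

\section{Introduction}

A structural acoustic system describes sound in a chamber together with the
vibrations of a flexible portion of its wall. A wave equation in the chamber is
coupled to a plate equation on the boundary through the velocity of the wall and
the acoustic pressure; see the monograph \cite{L}. A nonlinear plate may have
many equilibria. One then wants to know (i) whether every motion settles down,
(ii) whether the limiting regimes form a compact attractor, and (iii) whether
this attractor is finite dimensional.

For bounded chambers these questions have been answered when the acoustic medium
is damped. Both components are damped in \cite{BCL}. Bucci and Chueshov
\cite{BC} showed that heat conduction can take the place of mechanical damping in
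the plate; see also \cite{F}, and \cite{LL} for the stabilization problem. Bucci
and Toundykov \cite{BT} confined the acoustic damping to a neighbourhood of the
wall, under geometric conditions. The dimension bounds in these works rest on an
estimate saying that the difference of two trajectories decays exponentially up
to compact terms \cite{CL}. The classical equations of acoustics, however,
contain no damping. In this paper we answer (i)--(iii) without it.

We first recall what is known when the chamber is undamped. Avalos and Lasiecka
\cite{AL2} proved strong stability for a linear model with a structurally damped
wall. Avalos and Geredeli \cite{AG} treated the linear model with a thermoelastic
wall. They obtained strong stability and, under geometric restrictions, rational
decay of smooth solutions. Strong stability for models with nonlinear monotone
dissipation is studied in \cite{LLu}. If the gas fills a half-space \cite{R},
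sound escapes to infinity, a mechanism which a bounded chamber lacks. Closest in
spirit to our work is that of Joly and Laurent \cite{JL} on semilinear waves
damped in a region which misses some rays. They prove stabilization, and observe
that a weak attractor in the sense of \cite{BV} exists, provided that the linear
semigroup decays on smooth data at an integrable rate. No such rate is available
for a general chamber. We are not aware of an earlier attractor theorem for a
nonlinear wall bounding an undamped chamber of finite size.

The system is the following. Let $\Omega\subset\R^n$, $n=2,3$, be the chamber,
$\Gamma_0\subset\partial\Omega$ the flat elastic wall, and $\Gamma_1$ the rest of
the boundary. The acoustic potential $z$, the deflection $v$ and the temperature
$\theta$ satisfy
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
z_{tt}-\Delta z+\mu z+a(x)z_t=0 & \text{in }\Omega,\\[1mm]
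\partial z/\partial\mathbf n=0\ \text{ on }\Gamma_1,\qquad
\partial z/\partial\mathbf n=\kappa v_t & \text{on }\Gamma_0,\\[1mm]
v_{tt}-\gamma\Delta v_{tt}+\Delta^2v
+\Big[Q-\displaystyle\int_{\Gamma_0}|\nabla v|^2\Big]\Delta v
+\kappa z_t+\Delta\theta=p_0 & \text{in }\Gamma_0,\\[3mm]
\theta_t-\Delta\theta-\Delta v_t=0 & \text{in }\Gamma_0,\\[1mm]
v=\Delta v=\theta=0 & \text{on }\partial\Gamma_0 .
\end{array}\right.
\end{equation}
This is the model of \cite{BC} with a linear acoustic medium; the two coupling
constants used there reduce to one after rescaling $z$. The case of interest is
$a\equiv0$, including pure acoustics, $\mu=0$. We carry along a coefficient
$a\ge0$ in order to show that our bounds are uniform as the damping vanishes.

For $a\equiv0$, high frequency sound can keep its energy for an arbitrarily long
time (Theorem~\ref{t:no}). Thus there is no global attractor in the energy norm,
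and the stabilizability estimate of \cite{BC} cannot hold. Still,
Theorem~\ref{t:attr} shows that all finite energy solutions converge strongly to
the set of equilibria, and provides a compact smooth attractor. It attracts
bounded sets in the energy norm of the wall and in any weaker Sobolev norm of the
chamber. Theorem~\ref{t:dim}, our main result, states that this attractor has
finite fractal dimension whenever the equilibria of the plate are nondegenerate.
No condition is imposed on the shape of $\Omega$ or on the size of $\Gamma_0$.

Three ideas enter the proofs. First, the thermal dissipation controls the time
oscillations of $v$ in the very norm in which the nonlinearity acts. This
prevents a flux of energy to or from infinite frequency. Second, the difference
of two trajectories on the attractor is controlled, over an arbitrarily long
time, by its initial value and by the motion of the wall during a bounded number
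of unit time intervals. Third, by reciprocity, an acoustic mode which the wall
barely damps is also barely excited by the wall. This forces trajectories on the
attractor to return close to an equilibrium in algebraic time, however slowly
the linear semigroup may decay.

Several tools are borrowed. The quantity $\cA^{-1}\theta$ was introduced as a
multiplier in \cite{AL1} and is used in \cite{BC}. The derivation of smoothness
from time translates follows \cite{CL}. In Section~\ref{s:comp} we combine the
energy method of \cite{Ball} with the commutator identity of \cite{CET}. The
splitting of trajectories into transitions and stays near equilibria comes from
the theory of regular attractors \cite{BV}.

Section~\ref{s:prelim} contains the functional setting, and
Section~\ref{s:results} the statements. In Section~\ref{s:main} we prove the
basic inequality for time translates, from which Theorem~\ref{t:attr} is deduced
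in Section~\ref{s:comp}. The observability estimate is established in
Section~\ref{s:obs} and the algebraic relaxation in Section~\ref{s:relax}.
Theorems~\ref{t:dim} and~\ref{t:no} are proved in Section~\ref{s:proofs}.
Well-posedness is treated in the Appendix.

\section{Preliminaries}\label{s:prelim}

We write $(\cdot,\cdot)$ for the inner products of $L_2(\Omega)$ and
$L_2(\Gamma_0)$, and for the dualities which extend them. The corresponding norms
are $\|\cdot\|$ and $|\cdot|$.

\subsection{Basic assumption}
The following hypotheses are in force throughout.

\begin{assumption}\label{a:0}\leavevmode
\begin{itemize}
\item $\Omega$ is a bounded connected Lipschitz domain. The set $\Gamma_0$ is a
nonempty relatively open part of $\partial\Omega$, and is a smooth or convex
domain of a hyperplane.
\item Either $\mu>0$ and $a$ is measurable with $0\le a\le1$, or $\mu=0$ and
$a\equiv0$.
\item $\gamma\in[0,1]$, $\kappa\in(0,1]$, $Q\in\R$ and $p_0\in L_2(\Gamma_0)$.
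\end{itemize}
\end{assumption}

\subsection{Abstract formulation}
Let $X_0=L_2(\Omega)$ if $\mu>0$, and let $X_0$ be the subspace of functions with
zero mean if $\mu=0$. Let $A=-\Delta+\mu$ be the Neumann operator in $X_0$, and
$X_r=D(A^{r/2})$ with norm $\|\cdot\|_r$. Let $\cA$ be the Dirichlet realization
of $-\Delta$ in $L_2(\Gamma_0)$, and $H_r=D(\cA^{r/2})$ with norm $|\cdot|_r$.
We denote the orthonormal eigenpairs of $A$ and $\cA$ by $(\nu_j,\varphi_j)$ and
$(\la_j,e_j)$, and the projections on the first $N$ eigenfunctions by $P_N$ and
$\Pi_N$. By Weyl's law,
\begin{equation}\label{weyl}
cj^{2/n}\le\nu_j\le Cj^{2/n},\qquad \la_j\ge cj^{2/(n-1)} .
\end{equation}
Put $Tz=\kappa z|_{\Gamma_0}$. The trace theorems \cite[Chap.~1]{G} and the
identity $H_{1/4}=H^{1/4}(\Gamma_0)$ give
\begin{equation}\label{trace}
|Tz|_{1/4}\le C\|z\|_1,\qquad |Tz|^2\le C\|z\|_1\|z\| .
\end{equation}
By duality, the second inequality implies
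\begin{equation}\label{trace*}
\|(I-P_N)T^*\phi\|_{-1}\le C\nu_{N+1}^{-1/4}|\phi| .
\end{equation}
With $M=I+\gamma\cA$, we consider the system
\begin{subequations}\label{abs}
\begin{align}
&z_{tt}+Az+az_t=T^*v_t,\label{abs1}\\
&(Mv_t+Tz)_t+\cA^2v-\cA\theta+F(v)=0,\label{abs2}\\
&\theta_t+\cA\theta+\cA v_t=0,\label{abs3}
\end{align}
\end{subequations}
where
\[
F(v)=(|v|_1^2-Q)\cA v+\varrho\,(v,1)\,1-p,\qquad \varrho\ge0,\quad p\in H_0 .
\]
For $\mu>0$ this is \eqref{pde}, with $\varrho=0$ and $p=p_0$. For $\mu=0$, the
quantity $m_0=\int_\Omega z_t-\kappa\int_{\Gamma_0}v$ is conserved, and so it
determines the mean of $z_t$ in terms of $v$. On each level set of $m_0$, problem
\eqref{pde} then becomes \eqref{abs} for the zero mean part of $z$, with
$\varrho=\kappa^2/|\Omega|$ and $p=p_0-\kappa m_0/|\Omega|$.

All results are stated for \eqref{abs}. Unless otherwise stated, constants depend
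only on $\Omega,\Gamma_0,\mu,Q,\varrho,p$ and on their subscripts, and
\emph{not on $\gamma$, $\kappa$ or $a$}.

The phase space is $Y=X_1\times X_0\times H_2\times V_\gamma\times H_0$, where
$V_\gamma=D(M^{1/2})$. For $y=(z,z_t,v,v_t,\theta)$ we set
\[
\|y\|_Y^2=\|z\|_1^2+\|z_t\|^2+|v|_2^2+|M^{1/2}v_t|^2+|\theta|^2,\qquad
\cD(y)=|\theta|_1^2+(az_t,z_t).
\]
Then \eqref{abs} reads $y'=Ly-BF(v)$, where $Bh=(0,0,0,M^{-1}h,0)$ and
\begin{multline*}
L(z_1,z_2,v_1,v_2,\theta)=\big(z_2,\ -Az_1-az_2+T^*v_2,\ v_2,\\
M^{-1}(-\cA^2v_1+\cA\theta-Tz_2),\ -\cA\theta-\cA v_2\big).
\end{multline*}
The domain $D(L)$ consists of the elements of $Y$ such that $z_2\in X_1$,
$v_2,\theta\in H_2$, $Az_1-T^*v_2\in X_0$ and $\cA^2v_1\in V_\gamma'$.

\subsection{Well-posedness}
By a solution we always mean a mild solution. We shall also use the linear
problem
\begin{equation}\label{lin}
W'=LW+Bh,\qquad W=(\zeta,\zeta_t,w,w_t,\vt),\qquad h\in L_{1,\rm loc}(H_0).
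\end{equation}
The energy of \eqref{abs} is $\cE(y)=\frac12\|y\|_Y^2+\Phi(v)$, where
\[
\Phi(v)=\tfrac14|v|_1^4-\tfrac Q2|v|_1^2+\tfrac\varrho2(v,1)^2-(p,v).
\]
It satisfies
\begin{equation}\label{coerc}
\tfrac14\|y\|_Y^2-C\le\cE(y)\le C(1+\|y\|_Y^4).
\end{equation}

\begin{theorem}\label{t:wp}
The operator $L$ generates a contraction semigroup on $Y$, and $L^{-1}$ is
compact. Solutions of \eqref{lin} satisfy
\begin{equation}\label{lin-en}
\tfrac12\|W(t)\|_Y^2+\int_s^t\cD(W)=\tfrac12\|W(s)\|_Y^2+\int_s^t(h,w_t).
\end{equation}
Problem \eqref{abs} generates a semiflow $S_t$ on $Y$, which is Lipschitz on
bounded sets for bounded times. Its solutions satisfy \eqref{abs} in
$X_{-1}\times H_{-2}\times H_{-2}$, and
\begin{equation}\label{en}
\cE(y(t))+\int_s^t\cD(y)=\cE(y(s)).
\end{equation}
\end{theorem}

The proof is given in the Appendix.

\subsection{Energy functionals and stationary solutions}
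A solution defined on $\R$ is called a \emph{full trajectory}. An
\emph{$R$-solution} is a solution, on a half-line $[s,\infty)$ or on $\R$, such
that $\|y(t)\|_Y\le R$ for all $t$. By \eqref{coerc} and \eqref{en}, solutions
starting from a bounded set are $R$-solutions for a common $R$. The integral of
$\cD(y)$ over the whole life of an $R$-solution is at most $C_R$.

The variable $u=v+\cA^{-1}\theta$ will be used constantly. By \eqref{abs3},
\begin{equation}\label{slow}
u_t=-\theta,\qquad
v(t+\sigma)-v(t)=-\int_t^{t+\sigma}\!\theta
-\cA^{-1}\big(\theta(t+\sigma)-\theta(t)\big).
\end{equation}
Hence, with $L_2$ norms in time taken over the whole life of the solution,
\begin{equation}\label{incr}
\|v(\cdot+\sigma)-v\|_{L_2(H_1)}\le
\sigma\|\theta\|_{L_2(H_1)}+C\|\theta(\cdot+\sigma)-\theta\|_{L_2(H_1)} .
\end{equation}
For a solution of \eqref{lin} we set likewise $\omega=w+\cA^{-1}\vt$, so that
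$\omega_t=-\vt$.

The difference $W=y^1-y^2$ of two solutions of \eqref{abs} solves \eqref{lin}
with $h=-K(t)w$, where
\begin{equation}\label{K}
Kw=(\bar b-Q)\cA w+2(\cA\bar v,w)\cA\bar v+\varrho\,(w,1)\,1 .
\end{equation}
Here $b=|v|_1^2$, and a bar denotes the average over the two solutions.

Let $G(v)=\cA^2v+F(v)$. The set of stationary points is
\[
\cN=\{(0,0,v_*,0,0):v_*\in\cN_0\},\qquad \cN_0=\{v_*\in H_4:G(v_*)=0\}.
\]
The set $\cN_0$ contains the minimizers of $\frac12|v|_2^2+\Phi(v)$. Testing the
equation with $v_*$ shows that $\cN_0$ is bounded in $H_2$, and then in $H_4$.
Thus $\cN$ is compact. We denote by $M^u(\cN)$ the union of the full trajectories
for which $\dist_Y(y(t),\cN)\to0$ as $t\to-\infty$.

\begin{lemma}\label{l:weak}
{\rm(a)} Let $y^k$ be $R$-solutions on $[s_k,\infty)$, where $s_k\to-\infty$.
Then a subsequence converges weakly in $Y$, at every time, to a bounded full
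trajectory.

{\rm(b)} If $y^k=y(t_k+\cdot)$ for one $R$-solution $y$, and $|t_k|\to\infty$,
then the limit is a stationary point.
\end{lemma}

\begin{proof}
(a) The functions $L^{-1}y^k$ take values in a compact set, and their derivatives
$y^k-L^{-1}BF(v^k)$ are bounded. The Arzel\`a--Ascoli theorem gives weak
convergence at every time along a subsequence. Since $F:H_2\to H_0$ is weakly
sequentially continuous, we can pass to the limit in Duhamel's formula.

(b) The dissipation of $y^k$ on each bounded interval tends to zero. So the limit
has $\theta=0$ and $az_t=0$, and $v$ is constant by \eqref{slow}. Equation
\eqref{abs2} becomes $(Tz)_t=-G(v)$. As $Tz$ is bounded, $G(v)=0$ and $Tz$ is
constant. Moreover $z_{tt}+Az=0$. Therefore
\[
z(t)=\sum_\nu\big(\phi_\nu\cos\sqrt\nu\,t+\tilde\phi_\nu\sin\sqrt\nu\,t\big),
\]
where $\nu$ runs over the distinct eigenvalues of $A$, the coefficients lie in
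the corresponding eigenspaces, and the series converges in $X_1$ uniformly in
$t$. Taking time averages of $Tz\cos\sqrt\nu\,t$ and $Tz\sin\sqrt\nu\,t$, we get
$T\phi_\nu=T\tilde\phi_\nu=0$. A Neumann eigenfunction with zero trace on
$\Gamma_0$ extends by zero across $\Gamma_0$ as a weak solution of the Helmholtz
equation. It therefore vanishes, by analyticity. Hence $z=0$.
\end{proof}

\section{The statement of main results}\label{s:results}

A set $\mfA$ \emph{attracts} $\cB$ in a given norm if
$\sup_{y\in\cB}\dist(S_ty,\mfA)\to0$ as $t\to\infty$. For $0<\eps\le1$ we put
\[
Y^\eps=X_{1-\eps}\times X_{-\eps}\times H_2\times V_\gamma\times H_0 .
\]
Only the acoustic part of the energy norm is weakened in this space. From now on,
$\mfA$ denotes the union of all bounded full trajectories of \eqref{abs}.

\begin{theorem}\label{t:attr}
Under Assumption~\ref{a:0} the following statements hold.
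\begin{itemize}
\item[\bf1.] The set $\mfA$ is compact in $Y$, $S_t\mfA=\mfA$ for $t\ge0$, and
$\mfA=M^u(\cN)$. Every bounded full trajectory lies in $D(L)$ and satisfies
\begin{gather}
\|y\|_Y+\|y_t\|_Y+\|Ly\|_Y+|v|_3+|v_t|_2+|\theta|_2\le C,\label{reg1}\\
\int_\R\big(|v_t|_1^2+|\theta|_1^2\big)\,dt\le C.\label{reg2}
\end{gather}
\item[\bf2.] For every $y_0\in Y$, $\dist_Y(S_ty_0,\cN)\to0$ as $t\to\infty$. If
$\cN$ is finite, then $S_ty_0$ converges in $Y$ to a single equilibrium.
\item[\bf3.] The set $\mfA$ attracts every compact subset of $Y$ in the norm of
$Y$. It attracts every bounded subset of $Y$ in the norm of $Y^\eps$.
\item[\bf4.] Let $\mu>0$, and write $\mfA^a$ to show the dependence on $a$. Then
$\sup_{y\in\mfA^a}\dist_Y(y,\mfA^0)\to0$ as $\|a\|_{L_\infty}\to0$.
\end{itemize}
\end{theorem}

In the third statement one cannot take $\eps=0$, whatever the shape of the
chamber.

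\begin{theorem}\label{t:no}
Let $a\equiv0$. Then $\sup\{\|S_ty\|_Y:\|y\|_Y\le r\}\ge r$ for all $r,t>0$.
In particular, no bounded set attracts all bounded sets in the norm of $Y$.
\end{theorem}

The dimension estimate requires a hypothesis on the static plate problem.

\begin{assumption}\label{a:nd}
For every $v_*\in\cN_0$ the operator $G'(v_*):H_4\to H_0$ is injective.
\end{assumption}

For every $Q$ and $\varrho$, this holds for an open and dense set of loads
$p\in H_0$. Indeed, $G+p:H_4\to H_0$ is a smooth proper Fredholm map of index
zero, so its regular values are open and dense by the Sard--Smale theorem
\cite{S}.

The fractal dimension of a compact set is
$\limsup_{\eps\to0}\ln N_\eps/\ln(1/\eps)$, where $N_\eps$ is the least number of
balls of radius $\eps$ needed to cover it.

\begin{theorem}\label{t:dim}
Let Assumptions~\ref{a:0} and~\ref{a:nd} hold. Then $\cN$ is finite, and there
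are numbers $d_*$ and $k$, independent of $\gamma$, $\kappa$ and $a$, with the
following properties.
\begin{itemize}
\item[\bf1.] The fractal dimension of $\mfA$ in $Y$ is at most $d_*$.
\item[\bf2.] There is $C_*=C_*(\gamma,\kappa,a)$ such that, for every full
trajectory in $\mfA$ and every $\eps\in(0,1]$, each closed time interval of
length $C_*\eps^{-k}$ contains an instant at which $\dist_Y(y(t),\cN)\le\eps$.
\end{itemize}
\end{theorem}

\begin{remark}
{\bf1.} If $\mu>0$ and $a$ is a positive constant, then $\mfA^a$ is the global
attractor of \cite{BC} for $f(s)=\mu s$ and $g(s)=as$. So the smoothness of these
attractors, and under Assumption~\ref{a:nd} their dimension, are controlled
uniformly as the acoustic damping tends to zero.

{\bf2.} If $\cN$ is finite and has more than one point, then $\mfA$ contains
nonstationary trajectories. Indeed, the image under $S_t$ of a large ball is
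connected and contains $\cN$, so it cannot be attracted by $\cN$. An example is
the beam ($n=2$) with $p=0$, $\varrho=0$ and $Q>\la_1$ not an eigenvalue of $\cA$.
Its equilibria are $0$ and $\pm(Q/\la_j-1)^{1/2}e_j$ for $\la_j<Q$, and they
satisfy Assumption~\ref{a:nd}.

{\bf3.} We do not know whether Assumption~\ref{a:nd} can be removed from
Theorem~\ref{t:dim}. For an undamped \emph{semilinear} acoustic medium we can
only prove that the wall comes to rest; see Remark~\ref{r:semi}.
\end{remark}

\section{Main inequality}\label{s:main}

This section is devoted to the following estimate for time translates. It
contains no decaying factor, but its constant is independent of time.

\begin{proposition}\label{p:shift}
Let $y$ be an $R$-solution on $[s,\infty)$, let $0<\sigma\le1$, and put
$W=y(\cdot+\sigma)-y$. Then
\begin{equation}\label{shift}
\sup_{t\ge s}\|W(t)\|_Y^2+\int_s^\infty|\vt|_1^2\,dt
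\le C_R\big(\|W(s)\|_Y^2+\sigma^2\big).
\end{equation}
\end{proposition}

We need two lemmas on the wall. They use only \eqref{abs2}, \eqref{abs3}, and the
bounds on $\|y\|_Y$ and $\int|\theta|_1^2$.

\begin{lemma}\label{l:wall}
For an $R$-solution on $[s,\infty)$ and $N\ge1$,
\[
\big\|(I-\Pi_N)(v,v_t,\theta)(t)\big\|_{H_2\times V_\gamma\times H_0}
\le C_R\big(e^{-c(t-s)}+\la_{N+1}^{-1/16}\big).
\]
\end{lemma}

\begin{proof}
Let $v_j,\theta_j,q_j,f_j$ be the coefficients of $v,\theta,Tz,F(v)$ along $e_j$.
Put $m_j=1+\gamma\la_j$, $\epsilon_j=m_j^{-1/2}$ and $r_j=\la_j/m_j$; note that
$c\le r_j\le\la_j$. The vector
\[
U_j=\big(\la_jv_j,\ m_j^{1/2}v_j'+m_j^{-1/2}q_j,\ \theta_j\big)
\]
satisfies $U_j'=\la_j\mathbb M_{\epsilon_j}U_j+r_jg_j$, where
\[
\mathbb M_\epsilon=\begin{pmatrix}0&\epsilon&0\\-\epsilon&0&\epsilon\\
0&-\epsilon&-1\end{pmatrix},\qquad
g_j=\big(-q_j,\ -m_j^{1/2}\la_j^{-1}f_j,\ q_j\big).
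\]
By \eqref{trace} and the bound $|F(v)|\le C_R$, we have
$\sum_j\la_j^{1/4}|g_j|^2\le C_R$.

Let $0<\epsilon\le1$ and $x'=\mathbb M_\epsilon x$. The function
$V=|x|^2+\frac\epsilon2(x_2x_3+\frac12x_1x_2)$ lies between $\frac58|x|^2$ and
$\frac{11}8|x|^2$, and
\[
V'=-2x_3^2-\tfrac{\epsilon^2}4(x_1^2+x_2^2)-\tfrac\epsilon2x_2x_3
-\tfrac{\epsilon^2}4x_1x_3+\tfrac{\epsilon^2}2x_3^2\le-\tfrac{\epsilon^2}8|x|^2 .
\]
Hence $\|\exp(t\la_j\mathbb M_{\epsilon_j})\|\le Ce^{-cr_jt}$. For $j>N$,
\[
\la_j^{-1/8}r_je^{-cr_jt}\le\la_{N+1}^{-1/16}r_j^{15/16}e^{-cr_jt}
\le C\la_{N+1}^{-1/16}t^{-15/16}e^{-c't},
\]
and the last function of $t$ is integrable on $(0,\infty)$. Duhamel's formula and
Minkowski's inequality in $\ell_2$ give the asserted bound for
$(\sum_{j>N}|U_j|^2)^{1/2}$. It remains to note that
$|(I-\Pi_N)Tz|\le C_R\la_{N+1}^{-1/8}$.
\end{proof}

\begin{lemma}\label{l:rest}
For an $R$-solution on $[s,\infty)$ and $\eta>0$, the set
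$\{t:|v_t(t)|>\eta\}$ has measure at most $C_{R,\eta}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:wall} there are $N$ and $t_0$, depending on $R$ and $\eta$, such
that $|(I-\Pi_N)v_t|\le\eta/3$ for $t\ge s+t_0$. By \eqref{abs2},
$\Pi_N(Mv_t+Tz)$ is Lipschitz in $t$ with constant $C_{R,N}$. By \eqref{trace},
$|Tz(t)-Tz(t')|\le C_R|t-t'|^{1/2}$. So there is $\sigma=\sigma(R,\eta)\le1$ with
\[
\big|\Pi_Nv_t(t)-\sigma^{-1}\Pi_N\big(v(t+\sigma)-v(t)\big)\big|\le\eta/3 .
\]
If $t\ge s+t_0$ and $|v_t(t)|>\eta$, it follows that
$|v(t+\sigma)-v(t)|\ge\sigma\eta/3$. We conclude by \eqref{incr} and Chebyshev's
inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shift}]
{\bf Step 1 (The nonlinear term).} Let $K$ be given by \eqref{K}, and set
\[
\cK=\tfrac12(\bar b-Q)|w|_1^2+(\cA\bar u,w)^2+\tfrac\varrho2(w,1)^2 .
\]
Since $\bar u_t=-\bar\theta$, we have $(Kw,w_t)=\cK'+\cR$, where
\begin{align*}
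\cR={}&-\tfrac12\bar b'|w|_1^2+2(\cA\bar u,w)(\bar\theta,\cA w)\\
&+2\big[(\cA\bar v,w)(\cA\bar v,w_t)-(\cA\bar u,w)(\cA\bar u,w_t)\big].
\end{align*}
Now $\cA\bar u-\cA\bar v=\bar\theta$ and $|b'|=2|(\cA v,v_t)|\le2R|v_t|$. Therefore
\[
|\cR|\le R\big(|v_t(t)|+|v_t(t+\sigma)|\big)|w|_1^2
+C_R|\bar\theta|\,|w|\,\|W\|_Y .
\]
By Lemma~\ref{l:rest} and Young's inequality, for each $\eta>0$,
\begin{equation}\label{R}
|\cR|\le\eta|w|_1^2+\pi(t)\|W\|_Y^2,\qquad \int_s^\infty\pi\,dt\le C_{R,\eta} .
\end{equation}

{\bf Step 2 (Absorption).} We have $\omega(t)=-\int_t^{t+\sigma}\theta$ and
$w=\omega-\cA^{-1}\vt$. Hence
\[
\int_s^t|w|_1^2\le C_R\sigma^2+C\int_s^t|\vt|_1^2 .
\]
Moreover $|w|\le R\sigma$, so that
\[
|\cK|\le C_R|w|_1^2\le C_R|w|_2|w|\le\tfrac14\|W\|_Y^2+C_R\sigma^2 .
\]
We insert these bounds and \eqref{R} in \eqref{lin-en}, with $\eta$ small. This
gives
\[
\tfrac14\|W(t)\|_Y^2+\tfrac12\int_s^t|\vt|_1^2\le
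C_R\big(\|W(s)\|_Y^2+\sigma^2\big)+\int_s^t\pi\|W\|_Y^2 .
\]
Gronwall's lemma yields \eqref{shift}.
\end{proof}

\section{Asymptotic compactness and proof of Theorem~\ref{t:attr}}\label{s:comp}

To apply \eqref{shift} with $s\to-\infty$, we must exclude that a full trajectory
receives energy from ever higher frequencies in the remote past.

\begin{proposition}\label{p:back}
Let $y$ be a bounded full trajectory. Every sequence $t_k\to-\infty$ has a
subsequence along which $y(t_k)$ converges strongly in $Y$ to a point of $\cN$.
\end{proposition}

\begin{proof}
{\bf Step 1 (The energy flux vanishes).} Let $\|y\|_Y\le R$. Take
$0\le\rho\in C_0^\infty(-1,1)$ with $\int\rho=1$, and put
$\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. For any other function, the
subscript $\delta$ denotes convolution in time with $\rho_\delta$. Then
$y_\delta'=Ly_\delta-BF(v)_\delta$ in the classical sense, and so
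\begin{equation}\label{moll}
\frac d{dt}\cE(y_\delta)+\cD(y_\delta)=\cR_\delta
:=\big(F(v_\delta)-F(v)_\delta,\ \partial_tv_\delta\big).
\end{equation}
The affine part of $F$ commutes with the convolution. For the cubic part we have,
at time $t$,
\begin{multline*}
F(v_\delta)-F(v)_\delta=\big(|v_\delta|_1^2-b_\delta\big)\cA v_\delta\\
-\int\rho_\delta(\tau)\big(b(t-\tau)-b_\delta(t)\big)\,
\cA\big(v(t-\tau)-v(t)\big)\,d\tau .
\end{multline*}
Let $\Theta(t)^2=\delta^{-1}\int_{-\delta}^\delta|v(t-\tau)-v(t)|_1^2\,d\tau$.
The difference $b_\delta-|v_\delta|_1^2$ is a variance, so it lies between $0$
and $C\Theta^2$. Also $|(\cA v_\delta,\partial_tv_\delta)|\le R^2$. In the
integral, $|b(t-\tau)-b_\delta(t)|\le C_R\delta$, because $b$ is Lipschitz.
Finally $|\partial_tv_\delta|_1\le C\Theta/\delta$, because $\int\rho_\delta'=0$.
Altogether $|\cR_\delta|\le C_R\Theta^2$. By \eqref{incr} and the continuity of
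translations in $L_2(\R;H_1)$,
\[
\int_\R|\cR_\delta|\,dt\le
C_R\sup_{0<\tau\le\delta}\|v(\cdot+\tau)-v\|^2_{L_2(\R;H_1)}\to0
\qquad(\delta\to0).
\]
Since $\cA^{1/2}\theta$ and $a^{1/2}z_t$ are square integrable on $\R$, we also
have $\cD(y_\delta)\to\cD(y)$ in $L_1(\R)$. Moreover $y_\delta(0)\to y(0)$. We
integrate \eqref{moll} from $0$ to $t$ and compare with \eqref{en}. This gives
\begin{equation}\label{unif}
\sup_{t\in\R}\big|\cE(y(t))-\cE(y_\delta(t))\big|\to0\qquad(\delta\to0).
\end{equation}

{\bf Step 2 (Conclusion).} By Lemma~\ref{l:weak}, along a subsequence,
$y(t_k+t)\rightharpoonup y_*\in\cN$ for every $t$. Fix $\delta$. Then
$y_\delta(t_k)\rightharpoonup y_*$, and the convergence is strong, because
$Ly_\delta$ is bounded and $L^{-1}$ is compact. Thus
$\cE(y_\delta(t_k))\to\cE(y_*)$, and \eqref{unif} gives
$\cE(y(t_k))\to\cE(y_*)$. Since $\Phi$ is weakly sequentially continuous on $H_2$,
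we obtain $\|y(t_k)\|_Y\to\|y_*\|_Y$. Hence $y(t_k)\to y_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:attr}]
{\em 1. Structure and smoothness.} Proposition~\ref{p:back} gives
$\mfA\subset M^u(\cN)$. The reverse inclusion and the invariance are clear. By
\eqref{en}, $\cE\le\max_\cN\cE$ on $\mfA$. So all bounded full trajectories are
$R_0$-solutions, with $R_0$ independent of $\gamma,\kappa,a$.

Let $y$ be one of them, and let $y(t_k)\to y_*\in\cN$ with $t_k\to-\infty$. Then
$y(t_k+\sigma)=S_\sigma y(t_k)\to y_*$ as well. Taking $s=t_k$ in \eqref{shift},
we find
\[
\sup_{t\in\R}\|y(t+\sigma)-y(t)\|_Y
+\|\theta(\cdot+\sigma)-\theta\|_{L_2(\R;H_1)}\le C\sigma .
\]
With \eqref{incr}, this proves \eqref{reg2} and $\|y_t\|_Y\le C$. It follows that
$\|Ly_\delta\|_Y\le C$ uniformly in $\delta$. As $L$ is closed, $y(t)\in D(L)$ and
$\|Ly(t)\|_Y\le C$. The components of $Ly$ now bound $|v_t|_2$, $|\theta|_2$ and
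$|M^{-1/2}\cA^2v|\ge c|v|_3$, which gives \eqref{reg1}. The set $\mfA$ is closed
by Lemma~\ref{l:weak}(a), and it is bounded in $D(L)$. So it is compact.

{\em 2. Attraction of bounded sets.} Let $y_k$ be bounded in $Y$ and
$t_k\to\infty$. By Lemma~\ref{l:weak}(a), a subsequence of $S_{t_k}y_k$ converges
weakly to a point of $\mfA$. The acoustic components converge in
$X_{1-\eps}\times X_{-\eps}$ by compact embedding. The wall components converge
strongly by Lemma~\ref{l:wall}. Hence $\mfA$ attracts bounded sets in $Y^\eps$.

{\em 3. Attraction of compact sets.} Let $\cB$ be compact. Then
$\|S_\sigma y_0-y_0\|_Y\to0$ as $\sigma\to0$, uniformly on $\cB$. By
\eqref{shift}, the solutions $y$ starting in $\cB$ are uniformly equicontinuous on
$[0,\infty)$. They are therefore uniformly approximated by the averages
$\sigma^{-1}\int_t^{t+\sigma}y$. For fixed $\sigma$ these averages are bounded in
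$D(L)$, by the equation. So $\bigcup_{t\ge0}S_t\cB$ is relatively compact, and the
weak convergence of the previous step is strong.

For a single orbit, Lemma~\ref{l:weak}(b) shows that all limit points belong to
$\cN$. They form a connected set, which is one point if $\cN$ is finite.

{\em 4. Vanishing damping.} Let $\|a_k\|_{L_\infty}\to0$, and let $y^k$ be full
trajectories in $\mfA^{a_k}$. By \eqref{reg1} they are uniformly Lipschitz, and
they are bounded in the domain of the operator $L$ with $a=0$. A subsequence
converges in $Y$, locally uniformly in time. By Duhamel's formula the limit is a
bounded full trajectory for $a=0$. This proves the last statement.
\end{proof}

\section{Observability estimate}\label{s:obs}

The next proposition takes the place of the stabilizability estimate. In it,
$\|K\|$ denotes the norm in $\cL(H_1,H_{-1})$.

\begin{proposition}[Observability estimate]\label{p:obs}
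For every $C_0\ge1$ there are $\eta_0>0$ and $C>1$ with the following property.
Let $t_1\ge s+1$, and let $K(t)$, $s\le t\le t_1$, be symmetric operators with
\[
K\in C^1([s,t_1];\cL(H_1,H_{-1}))\cap C([s,t_1];\cL(H_2,H_0)),\qquad
\|K\|+\|K'\|\le C_0 .
\]
Let $J\subset[s,t_1]$ be a measurable set containing $[t_1-1,t_1]$. Suppose that,
for $t\notin J$,
\begin{equation}\label{quiet}
\|K'(t)\|\le\eta_0,\qquad
|\phi|_1\le C_0\big|(\cA^2+K(t))\phi\big|_{-3}\quad\text{for all }\phi\in H_1 .
\end{equation}
Then every solution of $W'=LW-BK(t)w$ satisfies
\begin{equation}\label{obs}
\sup_{[s,t_1]}\|W\|_Y^2+\int_s^{t_1}|w|_1^2\,dt\le
C\Big(\|W(s)\|_Y^2+\int_J|w|_1^2\,dt\Big).
\end{equation}
\end{proposition}

The difficulty is that the dissipation does not control the acoustic pressure.
We remove the pressure by a filter whose frequencies lie below the acoustic
spectrum. Let $\Psi(t)=(1+t^2)^{-1}$.

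\begin{lemma}\label{l:low}
Let $W$ be a bounded solution of \eqref{lin} on $[s,\infty)$, with $h$ bounded in
$H_0$. Suppose that $h=h_1+h_2$, where $h_1$ is bounded and locally absolutely
continuous with values in $H_{-1}$, and that
\[
g:=|\vt|_1+|h_1'|_{-1}+|h_2|_{-1}\in L_2(s,\infty).
\]
Then, for $t>s$,
\begin{multline}\label{low}
|\cA^2\omega(t)-h_1(t)|_{-3}\le C\int_s^\infty\Psi(t-\tau)g(\tau)\,d\tau\\
+C\Psi(t-s)\big(\|W(s)\|_Y+|h_1(s)|_{-1}\big).
\end{multline}
\end{lemma}

\begin{proof}
Extend $h_1$, $h_2$ and all components of $W$ by zero to $t<s$. Let $\partial$ be
the distributional time derivative on $\R$, and $\delta_s$ the Dirac mass at $s$.
Call a quantity \emph{admissible} if it is bounded by a constant times the right
side of \eqref{low}. Fix a real Schwartz function $\psi$ with $\int\psi=1$ whose
Fourier transform is supported in $\{\xi^2\le\nu_1/4\}$.

{\bf Step 1 (High frequencies).} The function
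$\chi(t)=\mathbf 1_{\{t>0\}}-\int_{-\infty}^t\psi$ satisfies $|\chi|\le C\Psi$,
and $f-\psi*f=\chi*\partial f$. We have $\partial\omega=-\vt+\omega(s)\delta_s$
and $\partial h_1=h_1'+h_1(s)\delta_s$. So $|\omega-\psi*\omega|_1$ and
$|h_1-\psi*h_1|_{-1}$ are admissible. It remains to estimate
$\psi*(\cA^2\omega-h_1)$.

{\bf Step 2 (The acoustic field at low frequencies).} The heat equation gives
\begin{equation}\label{wt}
w_t=-\vt-\cA^{-1}\partial\vt+\cA^{-1}\vt(s)\delta_s .
\end{equation}
Hence $|\psi'*w_t|_1$ is admissible. The wave equation reads
\[
\partial^2\zeta+a\,\partial\zeta+A\zeta=f,\qquad
f=T^*w_t+\big(\zeta_t(s)+a\zeta(s)\big)\delta_s+\zeta(s)\delta_s' .
\]
For $\xi^2\le\nu_1/2$, the real part of the form of $A-\xi^2+i\xi a$ is at least
$\frac12\|\cdot\|_1^2$. So this operator has an inverse in $\cL(X_{-1},X_1)$,
smooth in $\xi$, with bounds independent of $a$. Consequently
$\psi*\zeta=\mathbf k*f$, where $\mathbf k$ is the operator valued Schwartz
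function with Fourier transform $\hat\psi(\xi)(A-\xi^2+i\xi a)^{-1}$. Using
\eqref{wt} again, we see that $\|\psi'*\zeta\|_1=\|\mathbf k'*f\|_1$ is
admissible.

{\bf Step 3 (The plate at low frequencies).} We convolve the plate equation with
$\psi$, and use $\cA^2w=\cA^2\omega-\cA\vt$. We obtain
\begin{multline*}
\psi*(\cA^2\omega-h_1)=\psi*h_2+2\cA\,\psi*\vt-M\,\psi'*w_t-T\,\psi'*\zeta\\
+\psi(t-s)\big(Mw_t(s)+T\zeta(s)\big).
\end{multline*}
By Step 2, each term on the right has an admissible norm in $H_{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:obs}]
Continue $W$ to $t>t_1$ by the semigroup $e^{(t-t_1)L}$. It then solves
\eqref{lin} with $h=-Kw$ on $[s,t_1]$ and $h=0$ afterwards. Set
\[
I_\vt=\int_s^\infty|\vt|_1^2,\qquad I_w=\int_s^{t_1}|w|_1^2,\qquad
\cO=\|W(s)\|_Y^2+\int_J|w|_1^2+|w(t_1)|_1^2 .
\]

{\bf Step 1 (Energy identity).} For $t\le t_1$, \eqref{lin-en} gives
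\begin{equation}\label{enK}
\Big[\tfrac12\|W\|_Y^2+\tfrac12(Kw,w)\Big]_s^t+\int_s^t\cD(W)
=\tfrac12\int_s^t(K'w,w).
\end{equation}
Take $t=t_1$, and note that $\int_{t_1}^\infty\cD(W)\le\frac12\|W(t_1)\|_Y^2$.
We get
\begin{equation}\label{I1}
I_\vt\le C\cO+\eta_0I_w .
\end{equation}

{\bf Step 2 (Reconstruction of $w$).} Let $\beta(t)$ be equal to $1$ for
$t\le t_1-1$, to $0$ for $t\ge t_1$, and affine in between. We apply
Lemma~\ref{l:low} with $h_1=-\beta K\omega$. On $[s,t_1-1]$ we have
$h_2=K\cA^{-1}\vt$. Therefore
\[
g\le C|\vt|_1+\eta_0|w|_1\mathbf 1_{[s,t_1]}+C|w|_1\mathbf 1_J .
\]
On $[s,t_1]\setminus J$, the left side of \eqref{low} is
$|(\cA^2+K)\omega|_{-3}\ge C_0^{-1}|\omega|_1$. Young's convolution inequality and
the relation $w=\omega-\cA^{-1}\vt$ now give
\[
I_w\le C(I_\vt+\cO)+C\eta_0^2I_w .
\]
Together with \eqref{I1}, this yields $I_w\le C\cO$ if $\eta_0$ is small.

{\bf Step 3 (Pointwise bound).} On any unit interval $I\subset[s,t_1]$, the
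inequalities $|w|_1^2\le|w|_2|w|$ and
$\sup_I|w|^2\le\int_I(|w|^2+2|w||w_t|)$ imply
\begin{equation}\label{interp}
\sup_I|w|_1^2\le\eps\sup_I\|W\|_Y^2+C_\eps\int_I|w|_1^2\qquad(\eps>0).
\end{equation}
By \eqref{enK} and Step 2, $\|W(t)\|_Y^2\le C(\cO+|w(t)|_1^2)$ on $[s,t_1]$. So
\eqref{interp} gives $\sup\|W\|_Y^2+I_w\le C\cO$. A second use of \eqref{interp},
with $I=[t_1-1,t_1]\subset J$, removes the term $|w(t_1)|_1^2$ from $\cO$.
\end{proof}

We now show that the proposition applies on the attractor, with a set $J$ of
bounded measure. From here on, until the proof of Theorem~\ref{t:dim} is complete,
Assumption~\ref{a:nd} is in force.

The map $G:H_1\to H_{-3}$ is smooth, and its derivative is a compact perturbation
of the isomorphism $\cA^2$. The zeros of $G$, and the kernels of $G'$ at these
zeros, lie in $H_4$. So $G'(v_*):H_1\to H_{-3}$ is invertible for every
$v_*\in\cN_0$. Since balls of $H_2$ are compact in $H_1$, it follows that $\cN_0$
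is finite and that
\begin{equation}\label{inv}
\dist_{H_1}(u,\cN_0)\le C_R|G(u)|_{-3}\qquad\text{if }|u|_2\le R .
\end{equation}

For any two full trajectories in $\mfA$, the operator \eqref{K} has the
regularity required in Proposition~\ref{p:obs}, by \eqref{reg1}. Fix $C_0$ so large
that $\|K\|+\|K'\|\le C_0$ for all such pairs, and that
$2|\phi|_1\le C_0|G'(v_*)\phi|_{-3}$ for all $v_*\in\cN_0$ and $\phi\in H_1$. If at
some time both trajectories satisfy $|v-v_*|_1+|v_t|_1\le\eta$, then
$\|K-F'(v_*)\|+\|K'\|\le C\eta$ at that time. We fix $\eta$ so small that this
implies \eqref{quiet}, and that distinct points of $\cN_0$ are more than $3\eta$
apart in $H_1$.

For a full trajectory in $\mfA$ let
\[
d(t)=\dist_{H_1}(v(t),\cN_0)+|v_t(t)|_1 .
\]
Call an interval $[j,j+1]$, $j\in\mathbb Z$, \emph{quiet} if $d\le\eta$ on it, and
\emph{active} otherwise. A maximal union of consecutive quiet intervals is called
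a \emph{run}. During a run, $v$ stays within $\eta$ of one point $v_*\in\cN_0$. We
say that the run is \emph{attached} to the corresponding equilibrium.

\begin{lemma}\label{l:active}
Every full trajectory in $\mfA$ satisfies $\int_\R d^2\,dt\le C$ and has at most
$n_*$ active intervals, where $n_*$ is independent of $\gamma,\kappa,a$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l:low} to $W=y$, with $h=-F(v)$ and $h_1=-F(u)$. By
\eqref{slow}, $g\le C|\theta|_1$. Letting $s\to-\infty$, we obtain
$|G(u)|_{-3}\le C\,\Psi*|\theta|_1$. Since $|v-u|_1\le C|\theta|_1$, the first claim
follows from \eqref{inv} and \eqref{reg2}.

By \eqref{reg1}, $v_t$ is bounded in $H_2$ and Lipschitz in $H_0$. So $d$ is
uniformly H\"older continuous with exponent $1/2$. Each active interval therefore
contributes at least a fixed positive amount to $\int d^2$.
\end{proof}

\section{Algebraic relaxation on the attractor}\label{s:relax}

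Here we prove the second statement of Theorem~\ref{t:dim}. \emph{In this section
the constants may depend on $\gamma,\kappa,a$; the exponents do not.}

Fix $y_*=(0,0,v_*,0,0)\in\cN$, and put $K_*=F'(v_*)$. The linearized generator is
$L_*W=LW-BK_*w$, with domain $D(L)$. For $x=(z_1,z_2,v_1,v_2,\theta)$ and
$\tilde x$ in $Y$ we define the bounded symmetric bilinear form
\[
[x,\tilde x]=-(Az_1,\tilde z_1)+(z_2,\tilde z_2)
+\big((\cA^2+K_*)v_1,\tilde v_1\big)-(Mv_2,\tilde v_2)+(\theta,\tilde\theta).
\]

\begin{lemma}\label{l:dich}
There are complementary projections $P^u$ and $P^s$ in $Y$, commuting with
$e^{tL_*}$, with the following properties.
\begin{itemize}
\item[\rm(a)] $P^u$ has finite rank, and $\|e^{-tL_*}P^u\|\le Ce^{-ct}$ for
$t\ge0$.
\item[\rm(b)] For $x\in Y$, the solution $W(t)=e^{tL_*}P^sx$ satisfies
\[
\sup_{t\ge0}\|W(t)\|_Y^2+\int_0^\infty|w|_1^2\,dt\le C\|x\|_Y^2 .
\]
\item[\rm(c)] {\rm(Reciprocity.)}
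$[e^{tL_*}P^sx,\tilde x]=[x,e^{tL_*}P^s\tilde x]$ for $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $N$ and $c_1$, the form of $\cA^2+K_*+c_1\Pi_N$ is coercive on $H_2$. By
\eqref{enK}, the operator $W\mapsto L_*W-c_1B\Pi_Nw$ then generates a bounded
semigroup. It differs from $L_*$ by an operator of finite rank. Hence the
essential growth bound of $e^{tL_*}$ is at most zero.

We use the following standard consequence
\cite[Sections~IV.2 and~V.3]{EN}. Each half-plane
$\{\operatorname{Re}\la\ge\eps_0\}$, $\eps_0>0$, contains only finitely many
spectral points, and these are eigenvalues of finite multiplicity. If none lies
on the boundary line, then their Riesz projection $P^u$ satisfies (a), and
$P^s=I-P^u$ satisfies $\|e^{tL_*}P^s\|\le Ce^{\eps_0t}$.

Let $W$ be any solution of $W'=L_*W$, and put $I(t)=\int_0^t|w|_1^2$.
Proposition~\ref{p:obs}, with $K\equiv K_*$ and $J=[t-1,t]$, gives a constant
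$C_2>1$ such that
\[
I(t)\le C_2\big(\|W(0)\|_Y^2+I(t)-I(t-1)\big)\qquad(t\ge1).
\]
Thus $\tilde I=I-C_2\|W(0)\|_Y^2$ satisfies $\tilde I(t)\ge q\tilde I(t-1)$, where
$q=C_2/(C_2-1)>1$. Either $\tilde I\le0$ for all $t$, or $\tilde I$ grows at least
like $q^t$. Choose $\eps_0$ as above with $e^{2\eps_0}<q$. Then the second
alternative is impossible for data in the range of $P^s$. This bounds the integral
in (b), and \eqref{obs} bounds the supremum.

Finally, for $x,\tilde x\in D(L)$,
\begin{align*}
[L_*x,\tilde x]={}&-(Az_2,\tilde z_1)-(Az_1,\tilde z_2)-(az_2,\tilde z_2)
+(v_2,T\tilde z_2)+(Tz_2,\tilde v_2)\\
&+\big((\cA^2+K_*)v_2,\tilde v_1\big)+\big((\cA^2+K_*)v_1,\tilde v_2\big)\\
&-(\cA\theta,\tilde v_2)-(\cA v_2,\tilde\theta)-(\cA\theta,\tilde\theta).
\end{align*}
This is symmetric in $x$ and $\tilde x$. So the resolvent of $L_*$ is symmetric
for the complex bilinear extension of $[\cdot,\cdot]$. The same then holds for the
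semigroup and for the Riesz projections, which proves (c).
\end{proof}

\begin{lemma}\label{l:return}
Let $y$ be a full trajectory in $\mfA$, let $[\alpha,\beta]$ be contained in a run
attached to $y_*$, and let $s\le\alpha$. Put $\delta=\dist_Y(y(s),\cN)$ and
$\ell=1+\alpha-s$. Then, for all $N\ge1$ and $0<\tau\le\beta-\alpha$,
\begin{equation}\label{return}
\min_{[\beta-\tau,\beta]}\|y-y_*\|_Y\le
C_3\big(\delta+N^{-1/6}+N\ell\,\tau^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=y-y_*$, so that $w=v-v_*$. Then $W'=L_*W+Bh$, with
\[
h=-|w|_1^2\cA v_*-\big(2(\cA v_*,w)+|w|_1^2\big)\cA w .
\]
We have $|h|_{-1}\le C|w|_1^2$ and $|h|\le C|w|_1$. By Lemma~\ref{l:active},
$\int_\alpha^\beta|w|_1^2\le C$, while $w$ is bounded on $[s,\alpha]$. Hence
\begin{equation}\label{h}
\|h\|_{L_1(s,\beta;H_{-1})}+\|h\|_{L_2(s,\beta;H_0)}\le C\ell .
\end{equation}

{\bf Step 1 (Decomposition).} Solving backwards from time $\beta$, we get
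\[
P^uW(t)=e^{(t-\beta)L_*}P^uW(\beta)-\int_t^\beta e^{(t-t')L_*}P^uBh(t')\,dt' .
\]
So $\|P^uW\|_{L_2(s,\beta;Y)}\le C\ell$, by Lemma~\ref{l:dich}(a) and \eqref{h}.
Next, write $W(s)=x^0+x^1$, where $\|x^0\|_Y=\delta$ and $x^1=(0,0,v^1,0,0)$ is the
difference of two equilibria. Then $P^sW(t)=e^{(t-s)L_*}P^sx^0+Z(t)$, where
\[
Z(t)=e^{(t-s)L_*}P^sx^1+\int_s^te^{(t-t')L_*}P^sBh(t')\,dt' .
\]
The term containing $x^0$ has norm at most $C\delta$, by Lemma~\ref{l:dich}(b).

{\bf Step 2 (Low acoustic modes).} Let $x\in D(L)$, and let $\phi(t)$ be the
deflection component of $e^{tL_*}P^sx$. Then $\phi_t$ is the deflection component
of $e^{tL_*}P^sL_*x$. Lemma~\ref{l:dich}(b) gives
\[
\|\phi\|_{L_2(0,\infty;H_1)}+\|\phi_t\|_{L_2(0,\infty;H_1)}
\le C\big(\|x\|_Y+\|L_*x\|_Y\big).
\]
By reciprocity,
\[
[Z(t),x]=\big((\cA^2+K_*)v^1,\phi(t-s)\big)
-\int_s^t\big(h(t'),\phi_t(t-t')\big)\,dt' .
\]
The function $v^1$ is bounded in $H_4$. The integral is the convolution of an
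$L_1$ function with an $L_2$ function. Therefore
\[
\big\|[Z,x]\big\|_{L_2(s,\beta)}\le C\ell\big(\|x\|_Y+\|L_*x\|_Y\big).
\]
We take $x=(\nu_j^{-1/2}\varphi_j,0,0,0,0)$ and $x=(0,\varphi_j,0,0,0)$, with
$j\le N$. These are unit vectors with $\|L_*x\|_Y\le C\nu_j^{1/2}$, and $[Z,x]$ is,
up to sign, the coordinate of $Z$ along $x$. So the projection of $Z$ on the first
$N$ acoustic modes has norm in $L_2(s,\beta;Y)$ at most
$C\ell(N\nu_N)^{1/2}\le CN\ell$.

{\bf Step 3 (The other components).} By \eqref{reg1}, $z_t$ is bounded in $X_1$
and $Az-T^*v_t$ is bounded in $X_0$. Hence, by \eqref{trace*} and \eqref{weyl},
\[
\|(I-P_N)z\|_1+\|(I-P_N)z_t\|\le C\nu_{N+1}^{-1/4}\le CN^{-1/6}.
\]
For the wall we use $|w|_2\le N^{-1}|w|_3+N|w|_1$, which gives
\[
|w|_2+|M^{1/2}v_t|+|\theta|\le CN^{-1}+CN\big(|w|_1+|v_t|_1+|\theta|_1\big).
\]
The last bracket is bounded in $L_2(\alpha,\beta)$.

Altogether, $\|W(t)\|_Y\le C(\delta+N^{-1/6})+r(t)$ on $[\alpha,\beta]$, where
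$\|r\|_{L_2(\alpha,\beta)}\le CN\ell$. Averaging over $[\beta-\tau,\beta]$ gives
\eqref{return}.
\end{proof}

\begin{proof}[Proof of the second statement of Theorem~\ref{t:dim}]
Let $0<\eps\le1$. We choose $N\le C\eps^{-6}$ with $C_3N^{-1/6}\le\eps/3$. Then
the right side of \eqref{return} is at most $\eps$ provided that
\begin{equation}\label{choice}
\delta\le\eps/(3C_3),\qquad \tau=C_4\ell^2\eps^{-14},
\end{equation}
with $C_4$ large. We may assume $C_3\ge1$.

Let the runs of $y$ have endpoints $\alpha_j<\beta_j$, $0\le j\le m$, in increasing
order. By Lemma~\ref{l:active}, $m\le n_*$, $\alpha_0=-\infty$, $\beta_m=+\infty$,
and $\alpha_j-\beta_{j-1}\le n_*$. Define $k_0=14$ and $k_j=2k_{j-1}+14$. We claim
that there are constants $c_j$, independent of $y$, such that for every
$t\le\beta_j$ and $0<\eps\le1$ the interval $[t-c_j\eps^{-k_j},t]$ contains an
instant at which $\dist_Y(y,\cN)\le\eps$.

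For $j=0$, we apply Lemma~\ref{l:return} with $\beta=t$ and with $s=\alpha$ so
negative that \eqref{choice} holds with $\ell=1$ and $\tau\le\beta-\alpha$. This is
possible because $\mfA=M^u(\cN)$.

Suppose that the claim holds for $j-1$, and let $\beta_{j-1}<t\le\beta_j$. There is
$s\le\beta_{j-1}$ such that
\[
\dist_Y(y(s),\cN)\le\eps/(3C_3),\qquad \ell=1+\alpha_j-s\le C\eps^{-k_{j-1}} .
\]
Define $\tau$ by \eqref{choice}, so that $\tau\le C\eps^{-k_j}$. If
$t\le\alpha_j+\tau$, then $t-s\le C\eps^{-k_j}$, and $s$ is the required instant.
Otherwise Lemma~\ref{l:return}, with $[\alpha,\beta]=[\alpha_j,t]$, provides one in
$[t-\tau,t]$. This proves the claim, and the statement follows with $k=k_{n_*}$.
\end{proof}

\section{Proof of Theorem~\ref{t:dim} and Theorem~\ref{t:no}}\label{s:proofs}

\noindent{\em 1. Finiteness of the fractal dimension.}
In this part $C'$ denotes constants which may depend on $\gamma,\kappa,a$. Let
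$0<\eps\le1$. Through each point of $\mfA$ choose a full trajectory $y$ in $\mfA$
which takes this value at time $0$. By Section~\ref{s:relax}, and the Lipschitz
continuity of the semiflow over unit times, there are an integer $s$ and a point
$y_*\in\cN$ with
\[
-C'\eps^{-k}\le s\le-1,\qquad \|y(s)-y_*\|_Y\le C'\eps .
\]
We fix one such pair. The \emph{type} of $y$ consists of $s$, $y_*$, the set of
active intervals in $[s,0]$, and the equilibria attached to the quiet intervals in
$[s,0]$. There are at most $n_*$ active intervals and $n_*+1$ runs. So the number
of types is at most $C'\eps^{-k(n_*+1)}$.

Let $W$ be the difference of two trajectories of the same type. Let $J$ be the
union of $[-1,0]$ and of their active intervals in $[s,0]$. It consists of at most
$n_*+1$ unit intervals, and \eqref{quiet} holds on $[s,0]\setminus J$ by the choice
of $\eta$. Proposition~\ref{p:obs} gives
\begin{equation}\label{last}
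\sup_{[s,0]}\|W\|_Y^2\le C'\eps^2+C\int_J|w|_1^2\,dt .
\end{equation}
The embedding of $L_2(0,1;H_2)\cap H^1(0,1;H_0)$ into $L_2(0,1;H_1)$ is compact.
Hence for each $\eps_1>0$ there are finitely many bounded linear functionals
$l_1,\dots,l_{d_1}$ on $L_2(0,1;H_1)$ such that
\[
\int_0^1|w|_1^2\le\eps_1\int_0^1\big(|w|_2^2+|w_t|^2\big)
+\sum_{i=1}^{d_1}|l_i(w)|^2 .
\]
We use this on each unit interval of $J$, with $C(n_*+1)\eps_1=1/2$, where $C$ is
the constant in \eqref{last}. Then $d_1$ is independent of $\gamma,\kappa,a$, and
\[
\|W(0)\|_Y^2\le C'\eps^2+C\sum_{[j,j+1]\subset J}\ \sum_{i=1}^{d_1}
\big|l_i\big(w(j+\cdot)\big)\big|^2 .
\]
The numbers $l_i(v(j+\cdot))$ are uniformly bounded over all trajectories in
$\mfA$. Divide their range into intervals of length $\eps$. This splits the points
of a given type into at most $C'\eps^{-d_1(n_*+1)}$ sets of diameter at most
$C'\eps$. Consequently the fractal dimension of $\mfA$ is at most
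\[
d_*=(n_*+1)(k+d_1).
\]
The proof of Theorem~\ref{t:dim} is complete.\qed

\medskip
\noindent{\em 2. Proof of Theorem~\ref{t:no}.}
Fix $r,t>0$; the constants below may depend on them. Let $\Lambda$ be large, and
let $\Pi$ be the projection on the $e_i$ with $\la_i\le\Lambda^{3/2}$. By
\eqref{weyl}, its rank is at most $C\Lambda^{3(n-1)/4}$. A unit vector $\varphi$ in
the span of the $\varphi_j$ with $\nu_j\le\Lambda^2$ satisfies
$|T\varphi|^2\le C\Lambda$, by \eqref{trace}. Hence
\[
\sum_{\nu_j\le\Lambda^2}(T\varphi_j,e_i)^2\le C\Lambda\qquad\text{for each }i .
\]
There are at least $c\Lambda^n$ eigenvalues $\nu_j\le\Lambda^2$. Summing over $i$,
we find among them an eigenpair $(\nu,\varphi)$ such that
\[
|\Pi T\varphi|^2\le C\Lambda^{-(n-1)/4}.
\]

Let $y$ be the solution with initial data $(0,r\varphi,0,0,0)$. Compare it with the
free wave $\zeta(t)=\nu^{-1/2}\varphi\sin\sqrt\nu\,t$, for which
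$\|\zeta\|_1^2+\|\zeta_t\|^2=1$. By \eqref{abs1},
\begin{equation}\label{pair}
\|y(t)\|_Y\ge(Az(t),\zeta(t))+(z_t(t),\zeta_t(t))
=r+\int_0^t(v_t,T\varphi)\cos\sqrt\nu\,\tau\,d\tau .
\end{equation}
The contribution of $\Pi T\varphi$ to the integral tends to zero as
$\Lambda\to\infty$. For $\phi=(I-\Pi)T\varphi$ we substitute
$v_t=-\theta-\cA^{-1}\theta_t$ and integrate by parts in time. Since $\theta$ is
bounded in $L_\infty(H_0)\cap L_2(H_1)$, the contribution of $\phi$ is at most
\[
C\big(|\phi|_{-1}+|\phi|_{-2}+\Lambda|\phi|_{-3}\big)
\le C\Lambda^{1/2}\big(\Lambda^{-3/4}+\Lambda^{-3/2}+\Lambda^{-5/4}\big).
\]
This also tends to zero, so \eqref{pair} proves the asserted inequality. As $r$ is
arbitrary, no bounded set attracts all balls.\qed

\begin{remark}\label{r:semi}
Part of the analysis applies to the semilinear system of \cite{BC}, under
Assumption~2.1 of that paper, which allows the acoustic damping $g$ to vanish. Its
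solutions are bounded in $Y$, have $\int_0^\infty|\theta|_1^2<\infty$, and satisfy
\eqref{abs2} and \eqref{abs3}. Lemma~\ref{l:wall} therefore holds for them. Consider
a weak limit of translates $y(t_k+\cdot)$ with $t_k\to\infty$. As in
Lemma~\ref{l:weak}(b), it has $\theta=0$, $v_t=0$ and $(Tz)_t=-G(v)$, so that
$G(v)=0$. Hence $(v,v_t,\theta)$ converges strongly to
$\cN_0\times\{0\}\times\{0\}$, in any chamber. The behaviour of the acoustic
component in that case remains open.
\end{remark}

\appendix
\section{Proof of Theorem~\ref{t:wp} (well-posedness)}

For $y\in D(L)$ the coupling terms cancel, and $(Ly,y)_Y=-\cD(y)\le0$. Given
$f=(f_1,\dots,f_5)\in Y$, the equation $Ly=f$ has the unique solution
\begin{gather*}
z_2=f_1,\qquad v_2=f_3,\qquad \theta=-\cA^{-1}f_5-f_3,\\
z_1=A^{-1}(T^*f_3-af_1-f_2),\qquad v_1=\cA^{-2}(\cA\theta-Tf_1-Mf_4).
\end{gather*}
These formulas and \eqref{trace*} show that $L^{-1}$ is bounded and compact. A
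dissipative operator in a Hilbert space which has a bounded inverse is maximal
dissipative. So $L$ generates a contraction semigroup \cite[Section~1.4]{P}.

Identity \eqref{lin-en} and the component equations hold for classical solutions
of \eqref{lin}, that is, for data in $D(L)$ and smooth $h$. They extend to mild
solutions by density, since \eqref{lin-en} applied to differences gives
convergence of $\vt$ in $L_2(H_1)$.

The map $F:H_2\to H_0$ is Lipschitz on bounded sets, and $\|Bh\|_Y\le|h|$. Hence
\eqref{abs} has a unique local mild solution, which depends on the data in a
Lipschitz way \cite[Section~6.1]{P}. For $v\in C(H_2)\cap C^1(H_0)$ we have
$\frac d{dt}\Phi(v)=(F(v),v_t)$. Thus \eqref{lin-en} gives \eqref{en}, and
\eqref{coerc} shows that the solution is global.\qed

\end{document}
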